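\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\trim}[3]{#1\langle #2\rangle_{#3}}

\title{A short proof of the near-linear time dichotomy\\ for bounded degeneracy hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many algorithms for counting a small pattern $H$ in a large hypergraph $G$ exploit the degeneracy of $G$. Paul-Pena and Seshadhri defined a family of degeneracy measures and determined, for each of them, which patterns have a near-linear time homomorphism counting algorithm. These are the patterns that avoid an explicit set of obstructions. All other patterns are hard, assuming that simplex detection needs polynomially more than linear time.

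We give a short, self-contained proof of this dichotomy. It rests on a Helly property: in any acyclic orientation of an obstruction-free pattern, pairwise intersecting sets that are connected and closed under taking ancestors have a common vertex. The property follows from one extremal argument, and it leads directly to the algorithm. The proof needs no DAG-treewidth, no structure theorem for acyclic hypergraphs, and no contractions of the pattern.
\end{abstract}

\section{Introduction}

A \emph{homomorphism} from a pattern hypergraph $H$ to an input hypergraph $G$ is a map $\phi:V(H)\to V(G)$ with $\phi(e)\in E(G)$ for all $e\in E(H)$. It need not be injective, even on a hyperedge. Computing the number $\Hom_H(G)$ of homomorphisms is a basic problem in network analysis and in database theory.

For graphs of bounded degeneracy, the patterns that can be counted in near-linear time are, under a standard conjecture, those with no induced cycle of length six or more~\cite{BPS21,BGLSS22}. Paul-Pena and Seshadhri~\cite{PS25} found the corresponding dichotomy for hypergraphs. Most of their proof is spent showing that patterns without obstructions are easy. This paper is about that implication.

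\begin{center}
\emph{Is there a direct route from the absence of obstructions to a near-linear time algorithm?}
\end{center}

\subsection{Main result}

We give such a route, and with it a complete proof of the dichotomy. The definitions in this subsection are from~\cite{PS25}.

The pattern $H$ is fixed and has $h$ vertices. The input $G$ has $n$ vertices and $m$ distinct nonempty hyperedges, each of size at most a constant $r$. Throughout, $l\in\{0,1,2,\dots\}\cup\{\infty\}$. Hidden constants, and the degree of $\poly(\cdot)$, may depend on $H$ and $r$. We work on a RAM with $O(\log n)$-bit words.

\begin{definition}\label{def:degen}
For $S\subseteq V(G)$, the \emph{induced $l$-trimmed subhypergraph} $\trim{G}{S}{l}$ has vertex set $S$. Its hyperedges are the distinct nonempty sets $e\cap S$ with $e\in E(G)$ and $|e\setminus S|\le l$. The \emph{$l$-degeneracy} $\kappa_l=\kappa_l(G)$ is the largest minimum degree of $\trim{G}{S}{l}$ over all nonempty $S$.\footnote{One may discard hyperedges of size one from $\trim{G}{S}{l}$. This changes $\kappa_l$ by at most one and does not affect the theorem.}
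\end{definition}

\begin{definition}\label{def:obstruction}
Let $H'$ be a hypergraph and let $C\subseteq V(H')$ with $|C|\ge3$. For each connected component $D$ of $\trim{H'}{V(H')\setminus C}{\infty}$, let $E_D$ consist of the hyperedges of $H'$ of size at least two that lie inside $C\cup D$. Then $H'$ is an \emph{$l$-obstruction} with \emph{core} $C$ if:
\begin{enumerate}
\item $\trim{H'}{C}{l}$ has no hyperedge of size at least two;
\item no $E_D$ covers $C$;
\item for each $c\in C$, some $E_D$ covers $C\setminus\{c\}$ but not $c$.
\end{enumerate}
The pattern $H$ is \emph{$\cH_l$ ITS free} if no $\trim{H}{S}{\infty}$ is an $l$-obstruction.
\end{definition}

A \emph{$k$-simplex} consists of $k+1$ vertices together with all their $k$-subsets as hyperedges.

\begin{conjecture}[Simplex Detection Conjecture]\label{conj:simplex}
For each $k\ge2$ there is $\gamma_k>0$ such that deciding whether a hypergraph with $m$ hyperedges contains a $k$-simplex takes expected time $\Omega(m^{1+\gamma_k})$, even with randomization.
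\end{conjecture}

\begin{theorem}[Main Theorem of~\cite{PS25}]\label{thm:main}
Let $l\in\{0,1,2,\dots\}\cup\{\infty\}$ and let $H$ be a hypergraph.
\begin{itemize}
\item If $H$ is $\cH_l$ ITS free, then $\Hom_H(G)$ can be computed in time $\poly(\kappa_l)\,n\log n$.
\item Otherwise, assuming Conjecture~\ref{conj:simplex}, there is a constant $\gamma>0$ such that, for every function $f$, no algorithm computes $\Hom_H(G)$ in time $f(\kappa_l)\,n^{1+\gamma}$.
\end{itemize}
\end{theorem}

As in~\cite{PS25}, the constant $\gamma$ comes from the conjecture for the size of the core, and is independent of $f$ and $G$. Remark~\ref{rem:gamma} shows that this dependence on the core cannot be avoided.

\subsection{Perspectives on the proof}

We compare the proof with that of~\cite{PS25}.

\medskip\noindent{\bf One extremal argument.}
The original proof shows that obstruction-free patterns have DAG-treewidth one. It starts from the theorem that a hypergraph which is not $\alpha$-acyclic contains a cycle or a simplex~\cite{BFMY83}. Cycles are turned into obstructions by a case analysis, and simplices by inductions along alternating paths. We replace all of this with the proof of Theorem~\ref{thm:helly}, in which the whole obstruction is read off from one maximal set.

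\medskip\noindent{\bf No contractions.}
A homomorphism may identify two vertices of a hyperedge. In~\cite{PS25} this is handled by contracting the pattern and proving that contraction does not increase DAG-treewidth. We break ties by a fixed order on $V(H)$, and never change the pattern.

\medskip\noindent{\bf An exact dynamic program.}
The tables in~\cite{PS25} are guaranteed to be correct only on partial maps that extend to homomorphisms, which takes a separate induction. Every entry of our tables is an exact count, so the recurrence is immediate.

\medskip
Our subject is Theorem~\ref{thm:main} alone. We do not reprove the bound of~\cite{PS25} for patterns of larger DAG-treewidth, or the passage from homomorphisms to subhypergraphs.

\subsection{Related work}

Degeneracy orderings go back to Matula and Beck~\cite{MB83}, and their use in counting to Chiba and Nishizeki~\cite{CN85}. Bressan~\cite{Br21} introduced DAG-treewidth, along with the idea of enumerating the images of everything reachable from one pattern vertex. Our dynamic program uses that idea and is otherwise the standard one for acyclic queries~\cite{Ya81}. Skeletons and Lemma~\ref{lem:order} are from~\cite{PS25}; we include a proof of the lemma.

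Families of pairwise touching connected sets are the \emph{brambles} of Seymour and Thomas~\cite{ST93}; see~\cite{AGG07} for hypergraphs. Building a decomposition by deleting a vertex and recursing on components is standard in that theory. The last step in the proof of Theorem~\ref{thm:helly}, passing to a minimal unspanned set, is the usual way to find a simplex in a non-conformal hypergraph~\cite{BFMY83,BB16}. To our knowledge, the direct derivation of the Helly property from Definition~\ref{def:obstruction} is new.

Deeds, Merkl, Paul-Pena, Seshadhri and Surianarayanan~\cite{DMPSS26} recently proved linear-time dichotomies for queries with functional dependencies and partition constraints. Their criterion is the acyclicity (free-connexity) of extended queries, rather than a list of forbidden patterns. Their lower bounds use connected sets that are closed under dependencies, which are analogous to our closed connected sets.

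Our hardness reduction is a streamlined form of the one in~\cite{PS25}, which builds on~\cite{BPS21}. Its tuple-valued vertices are the device used in embedding lower bounds~\cite{Ma13,DMPSS26}. Its inclusion-exclusion step is standard~\cite{CM14,BGLSS22}.

\section{Technical overview}

\subsection{From orderings to balls}

In \S\ref{sec:order} we order $V(G)$ so that a certain digraph, the skeleton of $G$, has outdegree $O(\kappa_l)$. Each homomorphism pulls this order back to an orientation of $H$, and we count the homomorphisms for each orientation separately. If a set of pattern vertices has a common ancestor in the skeleton of $H$, its image lies in a small ball in the skeleton of $G$. Such a set has only $\poly(\kappa_l)\,n$ possible images. So we want a decomposition of $H$ in which every bag has a common ancestor.

\subsection{The Helly property}

A six-cycle with alternating arcs shows what can go wrong. Any two of its three sinks have a common ancestor, but the three together do not. In other words, their ancestor sets intersect pairwise and have no common vertex. In \S\ref{sec:count} we show that if no such failure occurs, among any connected sets closed under ancestors, then the decomposition can be built greedily. In \S\ref{sec:helly} we show that every failure produces an obstruction.

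\subsection{The hardness}

In \S\ref{sec:hard} each core vertex selects one vertex of a simplex instance, and each component attached to the core stores the selections of its neighbors. The three conditions of Definition~\ref{def:obstruction} give, in order, bounded degeneracy, linear size, and a check of every face of the simplex.

\section{Preliminaries}

\subsection{Connectivity and obstructions}

Two distinct vertices of a hypergraph are \emph{adjacent} if some hyperedge contains both. Connected sets and components refer to this adjacency graph and its induced subgraphs. Connected sets are nonempty. We write $N(X)$ for the set of vertices outside $X$ that are adjacent to a vertex of $X$.

\begin{definition}\label{def:pair}
An \emph{obstruction pair} in $H$ consists of disjoint sets $C,U\subseteq V(H)$ with $|C|\ge3$ such that:
\begin{itemize}
\item[(O1)] every $e\in E(H)$ with $|e\cap C|\ge2$ has $|e\cap U|>l$;
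\item[(O2)] no component $D$ of $U$ has $C\subseteq N(D)$;
\item[(O3)] for each $c\in C$, some component $D_c$ of $U$ has $C\setminus\{c\}\subseteq N(D_c)$.
\end{itemize}
\end{definition}

This is Definition~\ref{def:obstruction} for $H'=\trim{H}{C\cup U}{\infty}$. Indeed, the hyperedge $e\cap(C\cup U)$ of $H'$ has $|e\cap U|$ vertices outside $C$, so condition 1 is (O1). Given (O1), every hyperedge of $H'$ of size at least two meets exactly one component of $U$. Hence $E_D$ covers exactly the core vertices in $N(D)$, and conditions 2 and 3 together are (O2) and (O3). Thus \emph{$H$ is $\cH_l$ ITS free if and only if it has no obstruction pair.}

\subsection{Skeletons and closed sets}

An \emph{orientation} of a hypergraph is an acyclic orientation of its adjacency graph. It orders each hyperedge linearly. Any linear order on the vertices induces an orientation.

\begin{definition}\label{def:skeleton}
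The \emph{skeleton} of an orientation is the acyclic digraph with an arc $u\to v$ whenever, in some hyperedge, $u$ precedes $v$ and at most $l$ vertices precede $u$.
\end{definition}

From now on, arcs and in-neighbors refer to skeletons. Fix an orientation $\vec H$ of $H$. A vertex $s$ is an \emph{ancestor} of $v$ if there is a directed path, possibly of length zero, from $s$ to $v$. Let $A(X)$ be the set of vertices that are ancestors of some vertex of $X$, and let $A(v)=A(\{v\})$. A set is \emph{closed} if it contains all in-neighbors of its vertices. Arcs join adjacent vertices, so $A(X)$ is closed and connected whenever $X$ is connected.

\begin{lemma}\label{lem:touch}
Two closed sets that meet the same hyperedge intersect.
\end{lemma}
\begin{proof}
The first vertex of the hyperedge has an arc to each of the others, so it lies in both sets.
\end{proof}

\begin{definition}\label{def:helly}
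The orientation $\vec H$ is \emph{Helly} if every nonempty family of pairwise intersecting closed connected sets has a common vertex.
\end{definition}

\section{Ordering the input}\label{sec:order}

\begin{lemma}\label{lem:order}
In time $O((n+m)\log n)$ one can compute a linear order on $V(G)$ whose skeleton has outdegree at most $r\kappa_l$. Moreover, $m\le\kappa_l n$.
\end{lemma}
\begin{proof}
Start with $S=V(G)$ and repeatedly delete a vertex of minimum degree in $\trim{G}{S}{l}$. Order the vertices by time of deletion. Consider the moment just before $a$ is deleted. If an arc $a\to b$ comes from a hyperedge $e$, then $|e\setminus S|\le l$. So $b$ lies in $e\cap S$, which is one of the at most $\kappa_l$ hyperedges of $\trim{G}{S}{l}$ containing $a$. This bounds the outdegree. Each hyperedge of $G$ whose first vertex is $a$ is itself one of those hyperedges, so $m\le\kappa_l n$.

For the implementation, a search tree stores for each hyperedge of $\trim{G}{S}{l}$ the number of hyperedges of $G$ that give rise to it. A heap stores the degrees. Deleting $a$ changes at most two counters for each hyperedge of $G$ containing $a$. A counter that reaches or leaves zero changes at most $r$ degrees. In total there are $O(n+m)$ operations, each taking time $O(\log n)$.
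\end{proof}

\section{Counting homomorphisms of Helly patterns}\label{sec:count}

\begin{theorem}\label{thm:count}
If every orientation of $H$ is Helly, then $\Hom_H(G)$ can be computed in time $\poly(\kappa_l)\,n\log n$.
\end{theorem}

\subsection{Reducing to one orientation}

Order $V(G)$ by Lemma~\ref{lem:order} and build its skeleton. Let $\Ball(a)$ be the set of vertices reachable from $a$ along at most $h$ arcs. Then $|\Ball(a)|\le(r\kappa_l+1)^h$.

Fix any linear order on $V(H)$. Given $\phi:V(H)\to V(G)$, sort the vertices $v$ of $H$ lexicographically by the pairs $(\phi(v),v)$. The resulting orientation of $H$ is the \emph{type} of $\phi$. There are $O(1)$ orientations, so it suffices to count the homomorphisms of one type $\vec H$, which we now fix.

\begin{lemma}\label{lem:ball}
Let $\phi$ be a homomorphism of type $\vec H$. If $s$ is an ancestor of $v$, then $\phi(v)\in\Ball(\phi(s))$.
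\end{lemma}
\begin{proof}
Let $u\to w$ be an arc coming from $e\in E(H)$. The map $\phi$ is nondecreasing along $e$, so $\phi(u)\le\phi(w)$. Every vertex of the hyperedge $\phi(e)$ that precedes $\phi(u)$ is the image of a vertex of $e$ that precedes $u$, so there are at most $l$ of them. Hence $\phi(u)=\phi(w)$ or $\phi(u)\to\phi(w)$. Apply this along a path from $s$ to $v$.
\end{proof}

\subsection{Decomposing the pattern}

\begin{lemma}\label{lem:pivot}
Let $\vec H$ be Helly and let $K$ be a connected set such that $N(K)$ is empty or has a common ancestor. Then there is $x_K\in K$ such that $N(K)\cup\{x_K\}$ has a common ancestor.
\end{lemma}
\begin{proof}
The sets $A(v)$ for $v\in N(K)$ intersect pairwise by hypothesis. Each of them meets $A(K)$ by Lemma~\ref{lem:touch}. All these sets, including $A(K)$, are closed and connected, so they share a vertex $s$. This $s$ is an ancestor of all of $N(K)$ and of some vertex of $K$.
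\end{proof}

We build a rooted forest whose nodes are connected sets. The roots are the components of $V(H)$. For a node $K$, choose $x_K$ by Lemma~\ref{lem:pivot} and define its \emph{bag} to be
\[
X_K=N(K)\cup\{x_K\}.
\]
The children of $K$ are the components $J$ of $K\setminus\{x_K\}$. Each has $N(J)\subseteq X_K$, so the lemma applies to it in turn. The forest has $h$ nodes, and every bag has a common ancestor.

Also, every hyperedge $e$ lies in a bag. To see this, take an inclusion-minimal node $K$ that meets $e$. No child of $K$ meets $e$, so $e\cap K=\{x_K\}$, and the rest of $e$ lies in $N(K)$.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Call a map $\chi:X_K\to V(G)$ \emph{good} if:
\begin{itemize}
\item[(i)] for every hyperedge $e\subseteq X_K$, we have $\chi(e)\in E(G)$ and the pairs $(\chi(v),v)$ increase along $e$ in the order given by $\vec H$;
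\item[(ii)] the image of $\chi$ lies in $\Ball(a)$ for some $a\in V(G)$.
\end{itemize}
A map $V(H)\to V(G)$ is a homomorphism of type $\vec H$ if and only if it is good on every bag. Indeed, (i) on all bags says exactly that it is such a homomorphism, since the bags cover the hyperedges. Then (ii) follows from Lemma~\ref{lem:ball}, since each bag has a common ancestor.

For $\psi:N(K)\to V(G)$, let $T_K(\psi)$ be the number of extensions of $\psi$ to $K\cup N(K)$ that are good on all bags in the subtree of $K$. The count we want is the product, over the roots $K$, of the value of $T_K$ on the empty map. The children of $K$ partition $K\setminus\{x_K\}$, and the bags in the subtree of a child $J$ lie in $J\cup N(J)\subseteq J\cup X_K$. So once the values on $X_K$ are fixed, the children are extended independently:
\[
T_K(\psi)=\sum_{\substack{\chi:X_K\to V(G)\text{ good}\\ \chi|_{N(K)}=\psi}}\ \ \prod_{J\text{ child of }K}T_J\bigl(\chi|_{N(J)}\bigr).
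\]

We evaluate this from the leaves up, storing the nonzero entries of each $T_K$ in a search tree. At a node $K$, list all maps $X_K\to\Ball(a)$ for all $a\in V(G)$, and remove duplicates by sorting. The list has at most $n(r\kappa_l+1)^{h^2}$ entries. For each $\chi$ in the list that satisfies (i), add its product to $T_K(\chi|_{N(K)})$. This takes $O(1)$ searches in $E(G)$ and in the tables. All counts are at most $n^h$, so they fit in $O(1)$ words. Since $m\le\kappa_l n$, the total time, including Lemma~\ref{lem:order}, is $\poly(\kappa_l)\,n\log n$.
\end{proof}

\section{Obstruction-free patterns are Helly}\label{sec:helly}

Together with Theorem~\ref{thm:count}, the next theorem gives the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:helly}
If $H$ has no obstruction pair, then every orientation of $H$ is Helly.
\end{theorem}
\begin{proof}
Let $\cB$ be a nonempty family of pairwise intersecting closed connected sets. Adding members one at a time, we may assume that every closed connected set that meets all members of $\cB$ is itself a member. Let $U$ be an inclusion-maximal closed set that has no member of $\cB$ as a subset. (The empty set is one candidate.) Put
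\[
C=\{c\notin U:\text{ all in-neighbors of $c$ lie in $U$}\}.
\]

Every $B\in\cB$ meets $C$. Indeed, $B\setminus U$ is nonempty, so by acyclicity it has a vertex with no in-neighbor in $B\setminus U$. As $B$ is closed, this vertex is in $C$. So if $|C|=1$, we have found a common vertex. We suppose $|C|\ge2$ and find an obstruction pair. Call a subset of $C$ \emph{spanned} if it lies in $N(D)$ for some component $D$ of $U$.

\medskip\noindent\emph{The set $C$ is not spanned.}
Suppose $C\subseteq N(D)$. The component $D$ is closed, because $U$ is closed and arcs join adjacent vertices. Every member of $\cB$ contains a vertex of $C$, so it meets $D$ by Lemma~\ref{lem:touch}. Hence $D\in\cB$, which is impossible since $D\subseteq U$.

\medskip\noindent\emph{Every pair $\{c,c'\}\subseteq C$ is spanned.}
The set $U\cup\{c\}$ is closed. By maximality of $U$ it contains a member $B$, and necessarily $c\in B$. In the same way, $U\cup\{c'\}$ contains a member $B'$ with $c'\in B'$. The sets $B$ and $B'$ share a vertex, which must lie in $U$. Let $D$ be its component in $U$. The connected set $B$ meets $D$ and is not contained in $D$, so it meets $N(D)$. Since $N(D)$ is disjoint from $U$, we get $c\in N(D)$. Likewise $c'\in N(D)$.

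\medskip
Let $C'$ be an inclusion-minimal subset of $C$ that is not spanned. By the two claims, $C'$ exists and $|C'|\ge3$. The pair $(C',U)$ satisfies (O2) because $C'$ is not spanned, and (O3) by minimality. For (O1), let a hyperedge $e$ contain $c,c'\in C'$, with $c$ before $c'$. There is no arc $c\to c'$, since $c\notin U$. So more than $l$ vertices of $e$ precede $c$. (For $l=\infty$, this shows that no such $e$ exists.) The first $l+1$ of them have arcs to $c'$, and therefore lie in $U$. Thus $(C',U)$ is an obstruction pair, a contradiction.
\end{proof}

\section{Hardness of patterns with an obstruction}\label{sec:hard}

Let $(C,U)$ be an obstruction pair in $H$, let $k=|C|$, and let $Z=V(H)\setminus(C\cup U)$. We reduce from detecting a $(k-1)$-simplex in a hypergraph $F$. We may assume that $F$ has $M\ge1$ hyperedges, all of size $k-1$.

Give each vertex $v$ of $H$ a label $I(v)\subseteq C$:
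\[
I(v)=\begin{cases}
\{v\}&\text{if }v\in C,\\
N(D)\cap C&\text{if $v$ lies in the component $D$ of $U$},\\
\emptyset&\text{if }v\in Z.
\end{cases}
\]
For a hyperedge $e$, let $I(e)=\bigcup_{v\in e}I(v)$. If $e$ contains some $u\in U$, then $I(e)=I(u)$. Otherwise $|I(e)|\le1$ by (O1). So by (O2), all the sets $I(v)$ and $I(e)$ are proper subsets of $C$.

A map from a subset of $C$ to $V(F)$ is \emph{valid} if it is injective and its image lies in a hyperedge of $F$. There are $O(M)$ valid maps, and restrictions of valid maps are valid.

\begin{definition}\label{def:G}
The vertices of $G$ are the pairs $(v,g)$, where $v\in V(H)$ and $g$ is a valid map with domain $I(v)$. For each $e\in E(H)$ and each valid map $g$ with domain $I(e)$, $G$ has the hyperedge
\[
\{(v,g|_{I(v)}):v\in e\}.
\]
We write $p(v,g)=v$, and say that $(v,g)$ lies \emph{over} $v$.
\end{definition}

The hypergraph $G$ has $O(M)$ vertices and hyperedges, and sorting builds it in time $O(M\log M)$. The map $p$ sends each hyperedge of $G$ bijectively to a hyperedge of $H$.

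\begin{lemma}\label{lem:sparse}
$\kappa_l(G)\le2^h$.
\end{lemma}
\begin{proof}
Let $S\subseteq V(G)$ be nonempty. Suppose $S$ contains a vertex $(u,g)$ with $u\in U$. Since $I(e)=I(u)$ for all $e\ni u$, this vertex lies in at most $|E(H)|\le2^h$ hyperedges of $G$, and we are done.

Suppose instead that $S$ has no vertex over $U$. By (O1), a hyperedge of $G$ with two vertices over $C$ has more than $l$ vertices outside $S$. So each hyperedge of $\trim{G}{S}{l}$ has at most one vertex over $C$, and its other vertices are among the $|Z|$ vertices over $Z$. Take a vertex of $S$ over $C$ if there is one, and any vertex of $S$ otherwise. Its degree is at most $2^{|Z|}$.
\end{proof}

\begin{lemma}\label{lem:section}
$F$ contains a $(k-1)$-simplex if and only if there is a homomorphism $\phi$ from $H$ to $G$ such that $p\circ\phi$ is the identity.
\end{lemma}
\begin{proof}
Let $g$ be a bijection from $C$ to the vertices of a simplex. Its restriction to each proper subset of $C$ is valid, so $\phi(v)=(v,g|_{I(v)})$ is a homomorphism as required.

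Conversely, write $\phi(v)=(v,g_v)$. For each $e\in E(H)$, the set $\phi(e)$ is a hyperedge of $G$, so the maps $g_v$ with $v\in e$ are restrictions of one map. Hence the maps of adjacent vertices agree on their common domain. Define $g:C\to V(F)$ by $g(c)=g_c(c)$, and fix $c\in C$. By (O2) and (O3), all vertices of $D_c$ have label $C\setminus\{c\}$. As $D_c$ is connected, they all carry the same valid map. Each $c'\in C\setminus\{c\}$ has a neighbor in $D_c$, so this map is $g|_{C\setminus\{c\}}$. Therefore $g(C\setminus\{c\})$ has size $k-1$ and is a hyperedge of $F$, for every $c$. Since $k\ge3$, any two core vertices lie in some $C\setminus\{c\}$. So $g$ is injective, and $g(C)$ is the vertex set of a simplex.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
For $W\subseteq V(H)$, let $G_W=\trim{G}{p^{-1}(W)}{0}$. Removing vertices and hyperedges cannot increase $\kappa_l$, so $\kappa_l(G_W)\le2^h$. By inclusion-exclusion,
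\begin{equation}\label{eq:ie}
\sum_{W\subseteq V(H)}(-1)^{h-|W|}\,\Hom_H(G_W)
\end{equation}
counts the homomorphisms $\phi$ from $H$ to $G$ for which $\sigma=p\circ\phi$ is onto $V(H)$. Such a $\sigma$ is a bijective homomorphism from the finite hypergraph $H$ to itself, hence an automorphism. Then $\phi\circ\sigma^{-1}$ is a homomorphism whose composition with $p$ is the identity. By Lemma~\ref{lem:section}, the sum~\eqref{eq:ie} is positive if and only if $F$ contains a $(k-1)$-simplex.

Let $\gamma=\gamma_{k-1}/2$. An algorithm for $\Hom_H$ with running time $f(\kappa_l)\,n^{1+\gamma}$ would evaluate~\eqref{eq:ie} in time $O(M^{1+\gamma})$, contradicting Conjecture~\ref{conj:simplex}. The same holds for bounded-error algorithms, since each of the $2^h$ calls can be repeated a constant number of times.
\end{proof}

\begin{remark}\label{rem:gamma}
For $l=\infty$, one $\gamma$ serves all hard patterns, because three core vertices and their components $D_c$ already form an obstruction pair.

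For finite $l$, no single $\gamma$ can serve all hard patterns. Consider the obstruction with hyperedges $(C\setminus\{c\})\cup D_c$ for $c\in C$, where the $D_c$ are disjoint sets of $l+1$ new vertices. List the $O(m)$ ways to map each of these hyperedges onto a hyperedge of $G$, and group them by their restriction to $C\setminus\{c\}$. This expresses $\Hom_H(G)$ as a weighted count of the join of $k$ relations of size $O(m)$, one on each set $C\setminus\{c\}$. Ngo, Porat, R\'e and Rudra~\cite{NPRR18} show that such a join can be listed in time $O(m^{1+1/(k-1)})$, up to logarithmic factors. Since $m\le\kappa_l n$, the exponent of $n$ tends to one as $k$ grows.
\end{remark}

\end{document}
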